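# A short proof that consistency can be checked in O(2ᵏn²) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chini and Saivasan proved that, for every memory model in their framework, the consistency of a history with $n$ events and $k$ writes can be decided in time $O(2^k k^2 n^2)$. We derive their theorem from one observation about the least write on a cycle. The proof uses nothing beyond graph search and gives the better bound $O(2^k n^2)$. The same observation gives the bound $O(kn^2+k^2 2^k)$ and short proofs of their other results, including the lower bounds under the exponential time hypothesis.

## 1. Introduction

### The problem

We use the definitions of Chini and Saivasan [1], which follow Alglave [2]. A *history* $(O,po,rf)$ consists of:

- a set $O$ of $n$ events, each a read or a write of one variable;
- a strict partial order $po$ on $O$, the *program order*;
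- a *reads-from* relation $rf$, which gives each read a write of the same variable. If $(w,r)\in rf$, we say that $r$ *reads from* $w$.

Let $W$ be the set of writes and let $k=|W|$. Let $po_{loc}$ consist of the pairs in $po$ whose two events access the same variable.

A *memory model* MM specifies subrelations $po_{mm}\subseteq po$ and $rf_{mm}\subseteq rf$. Put

$$B_1=po_{loc}\cup rf,\qquad B_2=po_{mm}\cup rf_{mm}.$$

A strict total order $<$ on $W$ determines a *conflict relation* $cf$ from reads to writes:

$$(r,v)\in cf \iff r \text{ has the same variable as } v \text{ and reads from some write } w<v .$$

For a relation $B$ on $O$, let $G(B,<)$ be the directed graph on $O$ with edge set $B\cup{<}\cup cf$. Call $<$ a *witness* if both $G(B_1,<)$ and $G(B_2,<)$ are acyclic. The problem **MM-Consistency** asks whether a witness exists.

As in [1], we work on a random-access machine, and the relations $B_1,B_2$ are available with the input.

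### Known results

The problem is NP-complete for sequential consistency (SC) [3], and for total and partial store order (TSO and PSO) [4]. Exhaustive search examines $k!$ orders. The main theorem of Chini and Saivasan is the following.

> **Theorem** ([1, Theorem 1]). MM-Consistency can be solved in time $O(2^k k^2 n^2)$.

They apply it to SC, TSO, PSO and relaxed memory order (RMO). For the first three models they also exclude time $2^{o(k)}$ under the exponential time hypothesis (ETH).

Other work gives algorithms for particular models that are polynomial for a fixed number of threads. It covers SC and serializability [5, 6, 7], and TSO and PSO [8]. Those algorithms do not treat arbitrary pairs $(po_{mm},rf_{mm})$. To my knowledge, the proof in [1] is the only previous proof of the general theorem.

### What is new

The main contribution is the short proof, in Section 2, of the following statement.

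**Theorem 1.** *Given a history and any two relations $B_1,B_2$ on its events, one can deterministically find a witness, or report that none exists, in time $O(2^k n^2)$.*

This contains the theorem of [1] for every memory model and saves a factor $k^2$. Section 3 compares the two proofs.

Section 4 is not needed for Theorem 1. It gives the bound $O(kn^2+k^22^k)$ and reproves the other results of [1]. Its lower bound uses one reduction for all four models, including RMO, for which [1] states none.

### Ideas used from elsewhere

Viewing an ordering as a path through subsets is the method of Bellman [9] and Held and Karp [10]. See [11] for ordering problems in general and [12] for constraints on triples. Chini and Saivasan also work with subsets of writes.

The rule that a write must not overwrite a value that a pending read needs is familiar from the model-specific algorithms [5–8]. The case $u=v$ of Lemma 2 below is a standard rule for inferring the order of writes, as used for example in [13].

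## 2. The proof

Write $(u,e)\in B^+$ if there is a nonempty path from $u$ to $e$ with all its edges in $B$.

**Lemma 2.** *Let $B$ be an acyclic relation on $O$, and let $<$ be a strict total order on $W$. Then $G(B,<)$ has a cycle if and only if there are writes $v\le u$ and an event $e$ such that*

$$(u,e)\in B^+,\quad\text{and}\quad e=v\ \text{ or }\ (e,v)\in cf. \tag{1}$$

*Proof.* Condition (1) gives a nonempty walk from $u$ to $v$. Either $u=v$, or the edge $v<u$ closes the walk. In both cases there is a cycle.

Conversely, take a cycle. Since $B$ is acyclic and every edge outside $B$ ends at a write, the cycle contains a write. Let $v$ be the least write on the cycle. Walk backwards along the cycle from $v$ until a write $u$ is met, possibly $v$ itself. Then $v\le u$.

On the stretch from $u$ to $v$, every edge but the last ends at a read, and so lies in $B$. The last edge is not in $<$, because $v$ is least. If it lies in $B$, then (1) holds with $e=v$. Otherwise it is an edge $(e,v)\in cf$. Then $e$ is a read, so the part from $u$ to $e$ is nonempty, and (1) holds again. ∎

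**Proof of Theorem 1.** If $B_1$ or $B_2$ has a cycle, there is no witness. This can be tested in time $O(n^2)$, so assume that both are acyclic.

Think of a set $S\subseteq W$ as the writes placed so far, and define

$$\mathrm{Wait}(S)=\{e\in O : (u,e)\in B_1^+\cup B_2^+\text{ for some }u\in W\setminus S\}.$$

Call a write $v\in W\setminus S$ *blocked at $S$* if

- $v\in\mathrm{Wait}(S)$, or
- some read in $\mathrm{Wait}(S)$ has the same variable as $v$ and reads from a write in $S$.

*Correctness.* Fix a total order $<$ on $W$ and a write $v$, and let $S=\{w:w<v\}$. Then $v\le u$ means that $u\in W\setminus S$. Also, $(e,v)\in cf$ means that $e$ has the same variable as $v$ and reads from a write in $S$. So Lemma 2, applied to $B_1$ and to $B_2$, says:

> The order $<$ is a witness if and only if no write is blocked at the set of its predecessors.

Form the directed graph on the subsets of $W$ with an arc $S\to S\cup\{v\}$ whenever $v\in W\setminus S$ is not blocked at $S$. The witnesses correspond exactly to its paths from $\emptyset$ to $W$. The algorithm is breadth-first search in this graph, starting at $\emptyset$.

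*Running time.* At most $2^k$ sets are visited. At a set $S$, compute $\mathrm{Wait}(S)$ by one search in $B_1$ and one in $B_2$, each starting from the out-neighbours of $W\setminus S$ in that relation. Then scan $rf$ and mark the variable of each pair $(w,r)$ with $w\in S$ and $r\in\mathrm{Wait}(S)$. A write outside $S$ is blocked exactly when it lies in $\mathrm{Wait}(S)$ or its variable is marked.

This takes time $O(n^2)$. Looking up the at most $k$ successors in the table of visited sets fits within the same bound, even at cost $O(k)$ each. The total is $O(2^kn^2)$. ∎

## 3. Comparison with the original proof

The proof in [1] builds the order gradually and maintains acyclicity at every stage. For this it introduces partial orders called *snapshot orders*, and three further pairs of graphs: the graphs of a snapshot order, the *coherence graphs*, and intermediary graphs. Its table records which subsets admit a suitable snapshot order.

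The main work is the recurrence for this table [1, Lemma 5 and Appendix A]. That proof establishes a series of subgraph inclusions and then rewrites a cycle edge by edge, in an induction with five cases. A further lemma bounds the cost of constructing the coherence graphs.

Here a cycle is examined only once, for a complete order. Lemma 2 attributes the cycle to a single write $v$, by a condition that depends only on the set of writes before $v$. No partial order has to be extended, so there is no acyclicity invariant to maintain. The only graphs on events that the algorithm searches are the two input relations.

## 4. Further consequences

### 4.1 Separating $n$ from the exponential term

**Corollary 3.** *The problem of Theorem 1 can be solved in time $O(kn^2+k^22^k)$.*

*Proof.* Assume again that $B_1$ and $B_2$ are acyclic. Let $P_i(e)=\{u\in W:(u,e)\in B_i^+\}$. Compute these sets in a topological order of $B_i$, using

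$$P_i(e)=\bigcup_{(d,e)\in B_i}\bigl(P_i(d)\cup(\{d\}\cap W)\bigr).$$

Put $P(e)=P_1(e)\cup P_2(e)$ and $Q(w)=\bigcup_{(w,r)\in rf}P(r)$. All this takes $O(n^2)$ operations on $k$-bit vectors.

We have $e\in\mathrm{Wait}(S)$ exactly when $P(e)\not\subseteq S$. So at a set $S$, we mark the variable of every $w\in S$ with $Q(w)\not\subseteq S$. The unblocked writes are the writes $v\notin S$ that have $P(v)\subseteq S$ and an unmarked variable. This takes $O(k)$ vector operations per set. In total there are $O(n^2+k2^k)$ operations, each of cost $O(k)$. ∎

### 4.2 Store orders and the four models

The usual definition of consistency [2] does not order all writes. It asks for a *store order* $ww$, which is a union of strict total orders, one on the writes of each variable. Let $fr$ contain $(r,v)$ whenever $r$ reads from some $w$ with $(w,v)\in ww$. The history is *valid* if some store order makes both relations

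$$H_i=B_i\cup ww\cup fr\qquad(i=1,2)$$

acyclic. Lemma 2 shows that the two definitions agree, which recovers [1, Lemma 7].

**Proposition 4.** *Suppose that $B_1$ relates only events on the same variable. Then the history is valid if and only if it has a witness.*

*Proof.* Given a witness $<$, let $ww$ consist of its same-variable pairs. Then $fr=cf$, so $H_i$ is a subgraph of $G(B_i,<)$ and is acyclic.

Conversely, suppose $ww$ makes $H_1$ and $H_2$ acyclic. Take a topological order of $H_2$, and let $<$ be its restriction to $W$. The same-variable pairs of $<$ are exactly $ww$, so $cf=fr$. Every edge of $G(B_2,<)$ goes forward in the topological order, so this graph is acyclic.

If $G(B_1,<)$ had a cycle, Lemma 2 would give a nonempty walk in $B_1\cup fr$ from a write $u$ to a write $v\le u$. Such a walk stays on one variable. Hence $v=u$ or $(v,u)\in ww$, and $H_1$ has a cycle, a contradiction. ∎

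Let $R$ be the set of reads. Let $rf_e$ consist of the pairs in $rf$ whose events are unrelated by $po$. The four models, as formalized in [1], are:

| Model | $B_1$ | $B_2$ |
|---|---|---|
| SC | $po_{loc}\cup rf$ | $po\cup rf$ |
| TSO | $po_{loc}\cup rf$ | $(po\setminus(W\times R))\cup rf_e$ |
| PSO | $po_{loc}\cup rf$ | $(po\setminus(W\times O))\cup rf_e$ |
| RMO | $(po_{loc}\setminus(R\times R))\cup rf$ | $dp\cup rf_e$ |

For RMO, a dependency relation $dp\subseteq po\cap(R\times O)$ is part of the input. The model also requires $dp\cup rf$ to be acyclic, which is one test of cost $O(n^2)$.

Theorem 1 allows arbitrary relations $B_1,B_2$. Hence Theorem 1, Corollary 3 and Proposition 4 apply to all four models.

### 4.3 One lower bound for all four models

As in [1], we use the following consequence of the sparsification lemma [14]. Unless ETH fails, 3-SAT with $N$ variables and $M$ clauses cannot be solved in time $2^{o(N+M)}$.

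**Theorem 5.** *Unless ETH fails, consistency cannot be decided in time $2^{o(k)}n^{O(1)}$ for any of SC, TSO, PSO and RMO. This holds even if every variable has two writes and every thread has at most two events.*

*Proof.* Let $\varphi$ be a 3-CNF formula with $N$ variables and $M$ clauses.

*A graph on literals.* For each clause $\ell_1\vee\ell_2\vee\ell_3$, introduce three fresh Boolean variables $y_1,y_2,y_3$. Let $D$ be the directed graph on all literals, old and new, that has the following arcs for each clause:

$$y_j\rightleftarrows\bar\ell_j\quad(j=1,2,3),\qquad \bar y_1\to\bar y_2\to\bar y_3\to\bar y_1 .$$

*The history.* Give each Boolean variable $z$ a memory variable with two writes, named $z$ and $\bar z$, each alone in its thread. For every arc $(a,b)$ of $D$, add a thread of two reads. The first reads from $a$ and the second from $\bar b$. The program order is the union of the thread orders. For RMO, put $dp=po$. This history has $k=2N+6M$ and $n=2N+24M$.

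Every pair in $po$ consists of two reads of different variables, and $rf_e=rf$. So all four models give $B_1=rf$ and $B_2=po\cup rf$. The relation $B_2$ is acyclic, since its edges go from writes to reads or from first reads to second reads. In particular, the extra RMO test succeeds. As $B_1\subseteq B_2$, only $B_2$ matters.

*The witnesses.* Given a total order $<$ on the writes, call a literal $b$ *late* if $\bar b<b$. We claim that

$$<\text{ is a witness}\iff a<b\text{ for every arc }(a,b)\text{ of }D\text{ with }b\text{ late}. \tag{2}$$

To see this, consider the events $e$ with $(u,e)\in B_2^+$, for a write $u$. They are reads of two kinds.

- The event $e$ reads from $u$. Then $(e,v)\in cf$ forces $u<v$.
- The event $e$ is the second read in the thread of an arc $(u,b)$. Then $(e,v)\in cf$ holds exactly when $v=b$ and $b$ is late.

By Lemma 2, a cycle exists exactly when some arc $(u,b)$ has $b$ late and $b\le u$. This proves (2).

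*From a witness to an assignment.* Make the late literals true. By (2), no cycle of $D$ consists only of true literals. For each clause, its triangle therefore forces some $y_j$ to be true. The 2-cycle on $y_j$ and $\bar\ell_j$ then forces $\ell_j$ to be true. So $\varphi$ is satisfied.

*From an assignment to a witness.* Extend a satisfying assignment by giving each $y_j$ the value of its literal $\ell_j$. Then only triangle arcs can have two true ends. The triangles are disjoint and each has a false vertex, so the true literals induce an acyclic subgraph of $D$. List the false literals first, and then the true literals in topological order. The late literals are exactly the true ones, and (2) shows that this order is a witness.

The reduction takes polynomial time, and $k,n=O(N+M)$. An algorithm with running time $2^{o(k)}n^{O(1)}$ would therefore solve 3-SAT in time $2^{o(N+M)}$. ∎
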